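\documentclass[nofootinbib,a4paper,amsfonts,amssymb,amsmath,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm,mathrsfs,hyperref}

\newcommand{\SB}{S_{\mathrm{B}}}
\newcommand{\SIR}{S_{\mathrm{IR}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Holographic Wilsonian RG of Yang--Mills theory in AdS$_4$ at all multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the tree-level holographic Wilsonian flow of Yang--Mills theory in AdS$_4$, and with it the dual Langevin process, at every multiplicity; closed forms were previously known only through quartic order. The $n$-trace coupling at cutoff $\e$ is a finite sum over trees whose nodes are cutoff-independent half-space correlators, and all the cutoff dependence is in a $2\times2$ matrix on each line. When the Gauss law is imposed, the nodes are the ordinary gluon correlators with some energies reversed in sign. In Zwanziger's gauge we isolate the gauge dependence for all $n$, obtain the equilibrium weights, and prove that the flat-space limit is gauge independent. In radial gauge, where individual diagrams can grow with $\e$, we prove that every coupling converges to the gluon correlator and determine the $1/\e$ and $1/\e^2$ tails to all orders in the field; the first is half a squared geodesic distance on the space of flat connections. Finally, we compute the large-cutoff behaviour of the gauge-invariant double-trace coupling at one loop, where the exponential relaxation found at tree level is replaced by a power law.
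\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena,Witten} turns the energy scale of a field theory into a direction of space. Its Wilsonian form \cite{HP,FLR} is simple to state: one integrates out the bulk fields between the conformal boundary and a surface $z=\e$, and obtains a functional $\SB$ on that surface whose kernels encode the running multi-trace couplings. Computing these kernels is harder than computing boundary correlators, because the region that is integrated out is a slab with two walls. For gluons in AdS$_4$, the correlators have been studied extensively in momentum space \cite{AK,ACK,HMM,HMM2}, and much less is known about the couplings.

The same functional has a second life in stochastic quantization \cite{PW}. Following a proposal of \cite{MMP}, the radial cutoff was identified with the time of a Langevin process \cite{OJ}, and the identification was derived for interacting scalars in \cite{Oh}. Albayrak recently extended it to Yang--Mills theory in AdS$_4$ \cite{A1,A2}, showing that radial gauge gives the Parisi--Wu process and that $A_z=\alpha^{-1}\partial_iA_i$ gives Zwanziger's process \cite{Zwanziger,BZ}. That work also computes the tree-level triple- and quadruple-trace couplings at finite cutoff. At quartic order it finds that the gauge dependence on transverse data is a single zero mode, which decays as $1/\e$ in radial gauge, shifts the equilibrium in Zwanziger's gauge, and has no total-energy pole.

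To our knowledge, these computations have not been taken beyond four points or beyond tree level. The quartic pattern does not obviously persist. At higher points several longitudinal lines can meet at a vertex far from both walls, and in radial gauge such diagrams grow with $\e$.\footnote{The simplest example is the contact diagram with four longitudinal legs, whose radial integral is $\int_0^\e dz\,(z/\e)^4=\e/5$. From eight points on it occurs inside diagrams with transverse external legs.} In this paper we treat all multiplicities at once. The results fall under four headings.

\paragraph{Closed form for every multi-trace coupling:} The slab can be sewn together from two half-spaces. This gives the $n$-trace coupling as a finite sum of products of rational functions and explicit hyperbolic weights, with no radial integral left (Proposition~1). For the gauge-invariant action, the only input is the set of gluon correlators with at most $n$ legs.

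\paragraph{Gauge dependence at every multiplicity:} On transverse data, the gauge dependence consists exactly of the terms in which a longitudinal line is sewn, and each such line has a weight of rank one. This yields the equilibrium of Zwanziger's process to all orders in the field, and the gauge independence of the flat-space limit (Proposition~2).

\paragraph{Relaxation in radial gauge:} All growing terms cancel, and
\begin{equation*}
\SB[A;\e]=\SIR[A]+\frac{\mathrm{dist}^2(0,A_\infty)}{2\e}+O(\e^{-2})\;.
\end{equation*}
Here $\SIR$ generates the gluon correlators, $A_\infty$ is the flat connection reached in the deep interior by the regular solution with data $A$, and the distance is measured within the flat connections. We also determine the $\e^{-2}$ term (Proposition~3).

\paragraph{A one-loop result:} We compute the approach of the gauge-invariant double-trace coupling to its infrared counterpart through order $g^2/\e^4$, see \eqref{eq:oneloop}. The answer is finite and scheme independent.

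We fix the setting in \S~\ref{sec:reviews} and prove the sewing formula in \S~\ref{sec:tools}. The gauge sector is the subject of \S~\ref{sec:gauge}. In \S~\ref{sec:flows} we recover the quartic results of \cite{A1} and write out the quintic ones, and \S~\ref{sec:loop} contains the one-loop computation. Open problems are listed in \S~\ref{sec:outlook}, and the appendices give a comparison with earlier work and one further check.

\section{Reviews}
\label{sec:reviews}

\subsection{The dictionary for gauge fields}

Because it is classically Weyl invariant, $\mathrm{SU}(N)$ Yang--Mills theory in the metric $ds^2=(dz^2+d\bm x^2)/z^2$ has the flat action $\int dz\,\cL$, with
\begin{equation}
\label{eq:L}
\cL=\half|\partial_zA-DA_z|^2+\half|B|^2\;.
\end{equation}
Here $A$ stands for $A^a_i$, $B$ is its magnetic field, $D_i\phi^a=\partial_i\phi^a+gf^{abc}A^b_i\phi^c$, and $f^{acd}f^{bcd}=N\delta^{ab}$. Norms and dot products of fields include $\int d^3x$ and all index sums, and $\nabla\equiv\delta/\delta A$.

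At tree level, $\SB[A;\e]$ is the stationary value of $\int_0^\e dz\,\cL$ with $A(0)=0$ and $A(\e)=A$. It depends on what is done with $A_z$. We write $\SB^{(\lambda)}$ if
\begin{equation}
A_z=\lambda\,\partial_iA_i\;,\qquad\lambda=\alpha^{-1}\;,
\end{equation}
is substituted in the action, so that $\lambda=0$ is radial gauge and $\lambda>0$ is Zwanziger's gauge. We write $\SB^{\rm G}$ if $A_z$ is varied, which imposes the Gauss law and makes the result gauge invariant.

The on-shell action $\SIR[A]$ of the regular solution in $z>\e$ is gauge invariant and independent of $\e$. Its quadratic part is $\half A^\perp\cdot kA^\perp$, and it obeys \cite{A1}
\begin{equation}
\label{eq:HJIR}
|\nabla\SIR|^2=|B|^2\;.
\end{equation}
In radial gauge the regular solution is the gradient flow $\partial_zA=-\nabla\SIR$. The dictionary of \cite{A1} concerns the Langevin process $\partial_tA=-\nabla\SIR+\lambda D(\partial_iA_i)+\eta$, with unit white noise $\eta$ and $A(0)=0$. It states that the distribution of this process is, at tree level,
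\begin{equation}
\label{eq:dictionary}
-\log P[A,t]=\SB^{(\lambda)}[A;t]+\SIR[A]+\text{const}\;.
\end{equation}

We denote by $\sD_n(\e)$ and $\psi_n$ the $n$-th variations of $\SB$ and $\SIR$ at $A=0$, contracted with polarizations $\bm\e_r$ (which include colour) and stripped of the momentum delta function. Thus $\sD_n$ is the $n$-trace coupling,\footnote{In the notation of \cite{A1}, $\sD_n=n!\,D^{(n)}$ and $\psi_n=\half\mathscr G_n$.} $\psi_n$ is the gluon correlator up to a sign, and the stochastic weight is $\sD_n(t)+\psi_n$. All tree-level statements below are identities of formal power series in $A$. We set
\begin{equation}
k_r=|\bm k_r|\;,\qquad k_{12}=k_1+k_2\;,\qquad q_I=\Big|\sum_{r\in I}\bm k_r\Big|\;,
\end{equation}
and assume throughout that $q_I\neq0$ for all non-empty proper subsets $I$ of the legs.

\subsection{Feynman rules of the slab}

A line of momentum $\bm k$ is either transverse or longitudinal. It carries the corresponding projector $\Pi^\perp$ or $\Pi^\parallel$, and the frequency
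\begin{equation}
\omega=k\quad(\perp)\;,\qquad\omega=\gamma\equiv\lambda k^2\quad(\parallel)\;.
\end{equation}
The second value comes from the quadratic term $\half|(\partial_z+\gamma)A^\parallel|^2$, whose cross term is a total derivative and affects only $\sD_2$. With $h_\omega(z)=\sinh(\omega z)/\omega$, define
\begin{equation}
S_\omega(z)=\frac{h_\omega(z)}{h_\omega(\e)}\;,\qquad
\cG^{\rm UV}_\omega(z,z')=\frac{h_\omega(z_<)\,h_\omega(\e-z_>)}{h_\omega(\e)}\;,\qquad
\cG_\omega(z,z')=h_\omega(z_<)\,e^{-\omega z_>}\;.
\end{equation}
For $n\geq3$, $\sD^{(\lambda)}_n$ is the sum of the tree diagrams with $S_\omega$ on external legs, $-\cG^{\rm UV}_\omega$ on internal lines, and vertices integrated over $(0,\e)$. The function $\cG_\omega$ is the Dirichlet propagator of the half-space.

The Gauss-law action is fixed by its values on transverse data. For such data we can pass to Coulomb gauge on every slice, by a gauge transformation that is trivial on both walls. Eliminating $A_z$ then gives
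\begin{equation}
\label{eq:LG}
\cL^{\rm G}=\half|\partial_zA|^2+\half|B|^2-\half\,\rho\cdot(-D^2)^{-1}\rho\;,\qquad
\rho^a=gf^{abc}A^b_i\partial_zA^c_i\;,\qquad\partial_iA_i=0\;.
\end{equation}
Hence $\sD_n^{\rm G}$ follows from the same rules, with transverse lines only and the vertices of \eqref{eq:LG}.

We need only three properties of the vertices. They do not depend on $z$, and each leg carries at most one $z$-derivative. They are polynomial in $\lambda$ and rational in the components of the momenta. Finally, the reflection $z\to\e-z$ sends $\lambda\to-\lambda$ in \eqref{eq:L} and leaves \eqref{eq:LG} unchanged.

\section{Main tools}
\label{sec:tools}

\subsection{Half-space nodes}

For $m\geq3$, let the \emph{node} $\psi^{(\lambda)}_m(\nu_1,\dots,\nu_m)$ be the sum of the $m$-point tree diagrams on $z>0$, with profile $e^{-\nu_jz}$ on leg $j$ and $-\cG_\omega$ on internal lines. We define $\psi_m^{\rm G}$ in the same way from \eqref{eq:LG}. A node is evaluated by choosing a root vertex and working inwards with
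\begin{equation}
\label{eq:rules}
\int_0^\infty dz'\,\cG_\omega(z,z')\,e^{-xz'}=\frac{e^{-xz}-e^{-\omega z}}{\omega^2-x^2}\;,\qquad
\int_0^\infty dz\,e^{-xz}=\frac1x\;.
\end{equation}
A derivative on the $z'$ end is integrated by parts, with no boundary term since $\cG_\omega(z,0)=0$. The result is rational in the $\nu_j$ and the internal frequencies. We use this rational function for either sign of $\nu_j$ and of $\lambda$.\footnote{Equivalently, insert $e^{-x_vz_v}$ at each vertex, integrate for large $\mathrm{Re}\,x_v$, and continue to $x_v=0$.} For a leg of frequency $\omega_j$ we introduce the difference operator
\begin{equation}
\label{eq:d}
\sd_jf=\frac{f|_{\nu_j=\omega_j}-f|_{\nu_j=-\omega_j}}{2\omega_j}\;,\qquad\text{so that}\qquad
\sd_j\,e^{-\nu_jz}=-h_{\omega_j}(z)\;.
\end{equation}
Up to normalization, this is the discontinuity of the cosmological cutting rules \cite{GJP,MP,HMM}.

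We call the kinematics \emph{non-resonant} if $\sum_j\omega_j\neq0$ for every partition of the legs into three or more blocks $I_j$ and every choice of $\omega_j\in\{\pm q_{I_j},\pm\lambda q_{I_j}^2\}$. For the Gauss-law action only the choices $\pm q_{I_j}$ are required. The side lengths of a polygon can be varied independently, so generic momenta are non-resonant for any given $\lambda\neq0$. By induction on \eqref{eq:rules}, every denominator of a node at $\nu_j=\pm\omega_j$ is a sum of this kind, apart from the factors $q_I^2$ in projectors and vertices. Nodes are therefore finite at non-resonant kinematics.

\medskip\noindent\textbf{Lemma 1.} \emph{If all legs are transverse and $\nu_j=\pm k_j$, then $\psi_m^{(\lambda)}=\psi_m^{\rm G}$ for all $\lambda\ne0$. Both are obtained from the gluon correlator $\psi_m$ by the replacements $k_j\to\pm k_j$ at fixed spatial momenta and polarizations.}

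\medskip\noindent\emph{Proof.} First take $\nu_j=+k_j$ and $\lambda>0$. The nodes are then the kernels of the on-shell action of a gauge-fixed solution that decays exponentially, order by order. Let $\mathcal E_i$ and $Q=D_iF_{zi}$ be the variations of the unfixed action with respect to $A_i$ and $A_z$. Gauge invariance gives $D_zQ+D_i\mathcal E_i=0$, and the gauge-fixed field equation is $\mathcal E_i=\lambda\partial_iQ$. Hence
\begin{equation}
D_zQ+\lambda D_i\partial_iQ=0\;.
\end{equation}
The lowest non-vanishing order of $Q$ would be proportional to $e^{+\gamma z}$, which does not decay. So $Q=0$, and the configuration solves the full Yang--Mills equations. Gauge transformations that are trivial at $z=0$ take it to the regular radial-gauge solution and to the decaying solution of \eqref{eq:LG}. The three actions coincide, which proves the claim in this case.

Now regard the three quantities as tensors with a projector $\Pi^\perp$ on each leg. They are rational in $\lambda$, in the components of the momenta, and in the square roots $q_I$. Their equality therefore extends to all $\lambda$. The polynomials $q_I^2$, taken once for each pair $\{I,I^c\}$, are irreducible and pairwise non-proportional. Reversing the sign of one square root $k_j$ is thus an automorphism of this field of functions, and preserves the equality. In a node, this reversal changes $\nu_j$ and nothing else. $\square$

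\subsection{Splitting a slab integral between its walls}

We label the wall $z=0$ by $L$ and the wall $z=\e$ by $R$. Let $f(z_1,\dots,z_M)$ be given, for each ordering of its arguments, by a finite sum of exponentials times polynomials. For a splitting $\{1,\dots,M\}=V_L\sqcup V_R$, let $f_{L|R}$ be the expression that belongs to the following ordering: the points of $V_L$ keep their actual order, so do those of $V_R$, and all of $V_L$ is taken to precede all of $V_R$.

\medskip\noindent\textbf{Lemma 2.} \emph{As meromorphic functions of $x_1,\dots,x_M$,}
\begin{equation}
\label{eq:split}
\int_{(0,\e)^M}d^Mz\;e^{-x\cdot z}f=\sum_{V_L\sqcup V_R}\;\prod_{v\in V_L}\int_0^\infty dz_v\prod_{v\in V_R}\int_{-\infty}^\e dz_v\;e^{-x\cdot z}f_{L|R}\;,
\end{equation}
\emph{where each term on the right is continued from the region in which it converges.}

\medskip\noindent\emph{Proof.} Exponentials shift $x$ and polynomials act as $x$-derivatives. By linearity it is enough to take for $f$ the indicator function of $z_1<\dots<z_M$. Introduce the gaps $\tau_0=z_1$, $\tau_j=z_{j+1}-z_j$, $\tau_M=\e-z_M$, and let $\xi_j=\sum_{v>j}x_v$, so that $x\cdot z=\sum_j\xi_j\tau_j$. The left-hand side is a convolution whose Laplace transform in $\e$ is $\prod_j(p+\xi_j)^{-1}$. It therefore equals
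\begin{equation}
\label{eq:gaps}
\sum_{j=0}^Me^{-\xi_j\e}\prod_{i\neq j}\frac1{\xi_i-\xi_j}\;.
\end{equation}
On the right-hand side only $V_L=\{1,\dots,j\}$ contributes, for $0\le j\le M$. In that term the gaps $\tau_i$ with $i\neq j$ range independently over $(0,\infty)$, and $x\cdot z=\xi_j\e+\sum_{i\neq j}(\xi_i-\xi_j)\tau_i$. Integrating gives the $j$-th term of \eqref{eq:gaps}. $\square$

\subsection{Sewing formula to all orders}

\subsubsection{Statement and its proof}

To each transverse or longitudinal line we assign a matrix with indices $w,w'\in\{L,R\}$,
\begin{equation}
\label{eq:c}
c^\perp=\frac{k}{\sinh k\e}\begin{pmatrix}e^{-k\e}&-1\\-1&e^{-k\e}\end{pmatrix},\qquad
c^\parallel=\frac{\gamma}{\sinh\gamma\e}\begin{pmatrix}e^{-\gamma\e}&-1\\-1&e^{+\gamma\e}\end{pmatrix}.
\end{equation}
To the two walls we assign the nodes $\psi^L=\psi^{(\lambda)}$ and $\psi^R=\psi^{(-\lambda)}$. The frequency of a line as seen from $R$ is denoted $\bar\omega$; it equals $k$ for a transverse line and $-\gamma$ for a longitudinal one. A \emph{sewing tree} is a tree with $n$ labelled external legs whose nodes have valence at least three, together with a choice of wall $w(a)$ for each node $a$. We call its internal edges \emph{links}.

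\medskip\noindent\textbf{Proposition 1.} \emph{For $n\geq3$, $\lambda>0$ and non-resonant momenta, the tree-level $n$-trace coupling at any cutoff is}
\begin{equation}
\label{eq:sewing}
\sD^{(\lambda)}_n(\e)=\sum_{\text{sewing trees}}\;\prod_{r=1}^n\Big(\delta_{w_rR}+c_{w_rR}\,\sd_r\Big)
\prod_{\text{links }e}\Big(c_{w_ew'_e}\,\sd_e\sd'_e\Big)\prod_{\text{nodes }a}\psi^{w(a)}\;.
\end{equation}
\emph{Here $w_r$ is the wall of the node that carries leg $r$, and a leg on which no $\sd_r$ acts has $\nu_r=\bar\omega_r$. The two ends of link $e$ lie on the walls $w_e,w_e'$ and are acted on by $\sd_e,\sd_e'$. Each link contracts colour indices and is summed over the two types, with projector $\Pi^\perp$ or $\Pi^\parallel$.}

\emph{On transverse data, $\sD_n^{\rm G}(\e)$ is given by the same formula with transverse links only, and with the gluon correlators $\psi_m$ as nodes on both walls.}

\medskip\noindent\emph{Proof.} We start from
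\begin{equation}
\frac{h_\omega(\e-z)}{h_\omega(\e)}=e^{-\omega z}-\frac{\omega e^{-\omega\e}}{\sinh\omega\e}\,h_\omega(z)\;,
\end{equation}
whose left-hand side is even in $\omega$. With $u=\e-z$, it gives
\begin{subequations}
\label{eq:props}
\begin{align}
-\cG_\omega^{\rm UV}(z,z')&=-\cG_\omega(z,z')+c_{LL}\,h_\omega(z)h_\omega(z')\;,\label{eq:LL}\\
-\cG_\omega^{\rm UV}(z,z')&=-\cG_{\bar\omega}(u,u')+c_{RR}\,h_\omega(u)h_\omega(u')\;,\label{eq:RR}\\
-\cG_\omega^{\rm UV}(z,z')&=c_{LR}\,h_\omega(z)h_\omega(u')\qquad(z<z')\;,\label{eq:LR}\\
S_\omega(z)&=-c_{LR}\,h_\omega(z)=e^{-\bar\omega u}-c_{RR}\,h_\omega(u)\;.\label{eq:ext}
\end{align}
\end{subequations}
Take one Feynman diagram, insert $e^{-x\cdot z}$, and apply Lemma~2. In the term labelled by $V_L\sqcup V_R$, use \eqref{eq:LL} for lines within $V_L$, \eqref{eq:RR} for lines within $V_R$, and \eqref{eq:LR} for lines between them. Use the first form of \eqref{eq:ext} for legs attached to $V_L$ and the second for legs attached to $V_R$. Expand the product, and call a line \emph{cut} if it contributes a factor $c\,hh$.

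Removing the cut lines breaks the diagram into connected pieces. Each piece lies on one wall, and the integral factorizes over the pieces. A piece on $L$ is a half-space diagram in $z$. A piece on $R$ is a half-space diagram in $u$, with $\lambda\to-\lambda$ both in its vertices and in its propagators. By \eqref{eq:d}, every profile $h_\omega$ is produced by $-\sd$, and this gives the operators in \eqref{eq:sewing}. The legs of a piece partition the external legs, so non-resonance allows us to set $x=0$ in each factor.

If derivatives act on both ends of a line, then $\partial_z\partial_{z'}\cG^{\rm UV}_\omega$ contains $\delta(z-z')$ in addition to the piecewise exponential part just treated. We regard this term as a diagram in which the two vertices have merged. Lemma~2 places the merged vertex on one wall, where it supplies the identical delta function in $\partial_z\partial_{z'}\cG_{\pm\omega}$ for the uncut line. The conclusion is unchanged.

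Finally we sum over diagrams. A Feynman tree with a set of cut lines and a wall for each piece is the same as a sewing tree with a Feynman tree at each node. There are no symmetry factors, because the legs are labelled. The sum at each node gives $\psi^{w(a)}$, which proves \eqref{eq:sewing}. The same argument applied to \eqref{eq:LG}, followed by Lemma~1, proves the last statement. $\square$

\subsubsection{Interpretation}

The analysis of \cite{A1} shows that the quartic couplings tend to the gluon correlators as $\e\to\infty$. Proposition~1 supplies a converse at every multiplicity: the correlators determine the entire gauge-invariant flow by finitely many algebraic operations. The nodes can be taken from any source, such as a bootstrap, with no reference to Feynman diagrams. Through \eqref{eq:dictionary}, the proposition also gives the tree-level Langevin distribution at every time.

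\subsubsection{Remarks}

\paragraph*{\textup{(a)} Radial gauge and resonances.} Slab diagrams are integrals over a compact region, so they are continuous in the momenta and analytic in $\lambda$ near zero. The poles of individual terms of \eqref{eq:sewing} at resonances therefore cancel in the sum. Each non-resonance condition is affine in $\lambda$, so generic momenta satisfy them all for small $\lambda\neq0$. The radial-gauge coupling is then the $\lambda^0$ coefficient of the Laurent expansion of \eqref{eq:sewing}.

\paragraph*{\textup{(b)} Other theories.} The proof of \eqref{eq:sewing} uses only the form of the propagators and the $z$-independence of the vertices. With $c^\perp$ on every line, it also gives all couplings of the conformally coupled scalar theory of \cite{Oh}.

\paragraph*{\textup{(c)} Loop integrands.} Lemma~2 and \eqref{eq:props} do not require the diagram to be a tree. At generic $x$ they reduce the radial integral of any radial-gauge loop diagram to half-space integrals. The limit $x\to0$ must then be taken in the sum, since individual terms can be resonant.

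\section{The gauge sector}
\label{sec:gauge}

\subsection{Gauge dependence is carried by the longitudinal links}

Unlike $c^\perp$, the longitudinal matrix in \eqref{eq:c} has rank one:
\begin{equation}
\label{eq:rankone}
c^\parallel_{ww'}=\frac{\gamma}{\sinh\gamma\e}\,\zeta_w\zeta_{w'}\;,\qquad
\zeta_L=-e^{-\gamma\e/2}\;,\quad\zeta_R=e^{\gamma\e/2}\;.
\end{equation}
A longitudinal link thus transmits a single mode. We will see in \S~\ref{sec:four} that at four points it is the zero mode of \cite{A1}.

\medskip\noindent\textbf{Proposition 2.} \emph{Consider transverse data, with $n\ge3$, $\lambda>0$ and non-resonant momenta.}
\begin{enumerate}
\item[(i)] \emph{At any cutoff, $\sD_n^{(\lambda)}-\sD_n^{\rm G}$ is the sum of those terms of \eqref{eq:sewing} that have at least one longitudinal link.}
\item[(ii)] \emph{Let $\kappa$ be the smallest of the numbers $q_I$ and $\lambda q_I^2$. Then $\sD_n^{\rm G}=\psi_n+O(e^{-2\kappa\e})$ and $\sD_n^{(\lambda)}=\psi_n+\mathscr Z_n+O(e^{-2\kappa\e})$, where}
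\begin{equation}
\label{eq:Z}
\mathscr Z_n=\sum_{\substack{\text{trees with}\\\text{at least one link}}}\;\prod_{\text{links }e}\Big(2\gamma_e\,\Pi^\parallel_e\,\sd_e\sd_e'\Big)\prod_{\text{nodes}}\psi^{(-\lambda)}
\end{equation}
\emph{and all external legs have $\nu_r=k_r$. The equilibrium weights of Zwanziger's process are $2\psi_n+\mathscr Z_n$.}
\item[(iii)] \emph{$\mathscr Z_n$ has no total-energy pole. The residue of $\sD_n^{(\lambda)}(\infty)$ at $k_1+\dots+k_n=0$ is therefore that of $\psi_n$, for every $\lambda$.}
\end{enumerate}

\noindent\emph{Proof.} (i) In a term without longitudinal links, every leg of every node is transverse and has $\nu=\pm k$. By Lemma~1 its nodes are sign-flipped gluon correlators, and by Proposition~1 these terms add up to $\sD_n^{\rm G}$.

(ii) A maximal connected set of $L$ nodes has at least three outgoing lines. Each is an external leg or a link to $R$, and carries $c_{LR}=O(e^{-\kappa\e})$. Terms with an $L$ node are therefore $O(e^{-3\kappa\e})$. In the remaining terms, $c^\perp_{RR}=O(e^{-2\kappa\e})$ and $c^\parallel_{RR}=2\gamma+O(e^{-2\kappa\e})$. The tree without links gives $\psi_n$ by Lemma~1, and the others give \eqref{eq:Z}. The last assertion follows from \eqref{eq:dictionary}.

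(iii) Every node in \eqref{eq:Z} is attached to a link, and behind each link lie at least two external legs. Every energy denominator of the node thus belongs to a partition that has a block $I$ with $2\leq|I|\leq n-2$. It depends on $q_I$, which can be varied at fixed $k_1,\dots,k_n$ and at fixed norms of the other blocks. No denominator can therefore vanish identically on $k_1+\dots+k_n=0$. $\square$

\medskip
The residue of $\psi_n$ is the flat-space gluon amplitude \cite{MPim,Raju}, so part~(iii) is the gauge independence of the flat-space limit for all $n$. By remark~(a), part~(i) extends to radial gauge as $\lambda\to0$. Part~(ii) does not, because $\kappa\to0$ in that limit.

\subsection{Radial gauge relaxes along geodesics of flat connections}

Let $\cF$ be the gauge orbit of $A=0$, with the metric induced by the norm $|\cdot|$. Order by order, a pure gauge is determined by its longitudinal part, so $\cF$ is a graph $A^\perp=\varphi(A^\parallel)$ with $\varphi$ at least quadratic. We use the coordinates
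\begin{equation}
\ell=A^\parallel\;,\qquad y=A^\perp-\varphi(A^\parallel)\;,
\end{equation}
in which $\cF=\{y=0\}$. The vector field $X\equiv\nabla\SIR$ vanishes at $A=0$, and hence on all of $\cF$ by gauge invariance. Therefore
\begin{equation}
\label{eq:X}
X\cdot\nabla=ky\cdot\frac{\delta}{\delta y}+\big(\text{higher-order terms, each with a factor of }y\big)\;.
\end{equation}
Let $A(u)$ be the regular solution, $\partial_uA=-X$ with $A(0)=A$. By \eqref{eq:X} and induction on the order, $y(u)$ decays exponentially and $\ell(u)$ converges. So $A(u)$ tends to a point $A_\infty[A]\in\cF$.

On $\cF$ we define $\sigma=\half\,\mathrm{dist}^2(0,\,\cdot\,)$, the stationary value of $\half\int_0^1ds\,|\partial_sA|^2$ over paths in $\cF$ that start at zero. In the coordinate $\ell$ this action is $\half\int(|\partial_s\ell|^2+|\partial_s\varphi|^2)$. Its second term is quartic, and evaluating it on the straight path gives
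\begin{equation}
\label{eq:sigma}
\sigma[A]=\half|A^\parallel|^2+\tfrac23|A^\perp|^2+O(A^5)\;,\qquad A\in\cF\;.
\end{equation}

\medskip\noindent\textbf{Proposition 3.} \emph{In radial gauge, for arbitrary polarizations and up to exponentially small terms in each kernel,}
\begin{equation}
\label{eq:tail}
\SB^{(0)}[A;\e]=\SIR[A]+\sum_{j\geq1}\frac{\Delta_j[A]}{\e^j}\;.
\end{equation}
\emph{The sum is finite at each order in $A$, and on transverse data the $n$-point kernel has $j\leq n-3$. The first two coefficients are}
\begin{equation}
\label{eq:Delta12}
\Delta_1[A]=\sigma\big[A_\infty[A]\big]\;,\qquad
\Delta_2[A]=\int_0^\infty du\,\Big(\Delta_1-\half|\nabla\Delta_1|^2\Big)\Big|_{A(u)}\;.
\end{equation}
\emph{No non-resonance condition is needed.}

\medskip\noindent\emph{Proof.} \emph{Step 1: form of the kernels.} The vertices have no $z$-derivatives in radial gauge. Each diagram is a finite sum of terms $\e^je^{-x\e}$, with integer $j$ and real $x$, divided by factors $1-e^{-2q_I\e}$. Since $0\leq S_\omega\leq1$ and $0\leq\cG_\omega^{\rm UV}\leq\e$, it grows at most polynomially, so no term has $x<0$. Each kernel is thus a Laurent polynomial in $\e$ plus an exponentially small remainder. Taking the Laurent part commutes with products and with $\partial_\e$. Negative powers arise only from the factor $1/h_0(\e)=1/\e$ of each longitudinal line. A tree has at most $n-3$ internal lines, which gives the bound on $j$.

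\emph{Step 2: only negative powers occur.} Let $\Delta$ be the Laurent part of $\SB^{(0)}-\SIR$. Its quadratic term is $|\ell|^2/(2\e)$. The Hamilton--Jacobi equation $\partial_\e\SB=\half|B|^2-\half|\nabla\SB|^2$ and \eqref{eq:HJIR} give
\begin{equation}
\label{eq:HJ}
\partial_\e\Delta+X\cdot\nabla\Delta+\half|\nabla\Delta|^2=0\;.
\end{equation}
Expand in $(y,\ell)$, and let $K$ be a kernel of degree $n\geq3$ with $p$ legs of type $\ell$. Then \eqref{eq:HJ} reads
\begin{equation}
\label{eq:K}
\Big(\partial_\e+\sum_{y\text{ legs}}k_r+\frac p\e\Big)K=J\;,
\end{equation}
where $J$ is built from kernels of lower degree. Assume inductively that these are $O(1/\e)$, and suppose that the leading power of $K$ is $\e^j$ with $j\geq0$.

If $p<n$, the left-hand side of \eqref{eq:K} is of exact order $\e^j$, whereas $J=O(1/\e)$. If $p=n$, the term $X\cdot\nabla\Delta$ does not contribute, by \eqref{eq:X}. In that case $J$ is quadratic in the lower kernels and is $O(\e^{-2})$, whereas the left-hand side starts with a non-zero multiple of $(j+n)\e^{j-1}$. Both cases are contradictory, so $K=O(1/\e)$. This proves \eqref{eq:tail}.

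\emph{Step 3: the first coefficient.} The orders $\e^{-1}$, $\e^{-2}$ and $\e^{-3}$ of \eqref{eq:HJ} are
\begin{equation}
\label{eq:hierarchy}
X\cdot\nabla\Delta_1=0\;,\qquad
X\cdot\nabla\Delta_2=\Delta_1-\half|\nabla\Delta_1|^2\;,\qquad
X\cdot\nabla\Delta_3=2\Delta_2-\nabla\Delta_1\cdot\nabla\Delta_2\;.
\end{equation}
The first equation gives $\Delta_1[A]=\Delta_1[A_\infty]$. Differentiating it at a point of $\cF$, where $X=0$, shows that $\nabla\Delta_1$ lies in the kernel of the Hessian of $\SIR$. At the origin this Hessian is $k\Pi^\perp$, whose kernel is the tangent space of $\cF$. The same holds at every point of $\cF$, because gauge transformations are affine isometries that preserve $\SIR$. So $\nabla\Delta_1$ is tangent to $\cF$ and equals the intrinsic gradient $\nabla_\cF\Delta_1$.

On $\cF$, the second equation now becomes $\Delta_1=\half|\nabla_\cF\Delta_1|^2$. At degree $n\geq3$ it expresses $n-1$ times the degree-$n$ part of $\Delta_1$ through lower ones, so there is only one solution with quadratic part $\half|\ell|^2$. The function $\sigma$ is such a solution, because $\sigma/\tau$ obeys the Hamilton--Jacobi equation of geodesic motion for a time $\tau$. Hence $\Delta_1=\sigma$ on $\cF$.

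\emph{Step 4: the second coefficient.} On $\cF$, the third equation of \eqref{eq:hierarchy} is $\nabla_\cF\sigma\cdot\nabla_\cF\Delta_2=2\Delta_2$. If the lowest non-zero term of $\Delta_2|_\cF$ has degree $n$, this requires $n=2$. But the quadratic part of $\Delta$ has no $\e^{-2}$ term, so $\Delta_2$ vanishes on $\cF$. Integrating the second equation along $A(u)$ then gives \eqref{eq:Delta12}. $\square$

\medskip
In stochastic language, the drift holds the Parisi--Wu process near $\cF$, along which it diffuses freely, and $e^{-\sigma/t}$ is the weak-noise heat kernel of $\cF$.\footnote{This picture is borrowed from Varadhan's formula \cite{Varadhan}, from diffusions confined by a strong drift \cite{Katzenberger}, and from the moduli-space approximation \cite{Manton}. The proof does not rely on them.} For a Maxwell field $\cF$ is a linear space, and $\Delta_1/\e$ is the Goldstone kinetic term of \cite{HP,FLR,NS}. Equation \eqref{eq:Delta12} is its non-abelian completion.

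\section{Multi-trace flows of gluons}
\label{sec:flows}

In this section all external legs are transverse. A hat on a node means that the external-leg operators of \eqref{eq:sewing} have been applied to it.

\subsection{Quadruple-trace couplings}
\label{sec:four}

We first check the general formulae against \cite{A1}. Two transverse free waves with profiles $f_1,f_2$ couple to a longitudinal line through $\bm t_{12}\cdot A^\parallel\,(\partial_z-\gamma)W_{12}$, where \cite{A1}
\begin{equation}
W_{12}=f_1'f_2-f_1f_2'\;,\qquad
\bm t_{12}\cdot\bm t_{34}=g^2f^{a_1a_2c}f^{ca_3a_4}\,\frac{(\bm\e_1\cdot\bm\e_2)(\bm\e_3\cdot\bm\e_4)}{q_{12}^2}
\end{equation}
with the colour factors written out. The corresponding node and its difference are
\begin{equation}
\label{eq:node3}
\psi_3^{(\lambda)}=\bm t_{12}\,(\nu_1-\nu_2)\,\frac{\nu_1+\nu_2+\gamma}{\nu_1+\nu_2+\nu_3}\;,\qquad
\sd_3\psi_3^{(\lambda)}=-\bm t_{12}\,\frac{\nu_1-\nu_2}{\nu_1+\nu_2-\gamma}\;.
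\end{equation}
The last expression equals $\bm t_{12}\int_0^\infty dz\,e^{\gamma z}W_{12}$. Its counterpart on $R$ equals $-\bm t_{12}\int_0^\infty du\,e^{-\gamma u}W_{12}$. By Lemma~2, the two walls combine into
\begin{equation}
\sum_w\zeta_w\,\sd_3\hat\psi_3^w=-\bm t_{12}\hat W_{12}\;,\qquad
\hat W_{12}=\int_0^\e dz\,e^{\gamma(z-\e/2)}\,W_{12}\Big|_{f_r=S_{k_r}}\;.
\end{equation}
Proposition~2 then gives
\begin{equation}
\sD_4^{(\lambda)}-\sD_4^{\rm G}=\sum_{3\text{ channels}}\frac{\gamma\,\bm t_{12}\cdot\bm t_{34}}{\sinh\gamma\e}\,\hat W_{12}\hat W_{34}\;,\qquad
\mathscr Z_4=\sum_{3\text{ channels}}2\gamma\,\bm t_{12}\cdot\bm t_{34}\,\frac{k_1-k_2}{k_{12}+\gamma}\,\frac{k_3-k_4}{k_{34}+\gamma}\;,
\end{equation}
with $\gamma=\lambda q_{12}^2$ in the channel shown. These are the zero-mode term and the infrared shift found in \cite{A1}. The transverse exchange is checked in \S~\ref{app:seed}.

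\subsection{Quintuple-trace couplings and beyond}

At five points there is one tree without links, ten with one link and fifteen with two. With repeated wall indices summed,
\begin{equation}
\label{eq:five}
\sD_5=\hat\psi_5^L+\hat\psi_5^R
+\sum_{(ab)(cde)}\big(\sd\hat\psi_3^{w_1}\big)\,c^{(ab)}_{w_1w_2}\,\big(\sd\hat\psi_4^{w_2}\big)
+\sum_{(ab)c(de)}\big(\sd\hat\psi_3^{w_1}\big)\,c^{(ab)}_{w_1w_2}\,\big(\sd\sd'\hat\psi_3^{w_2}\big)\,c^{(de)}_{w_2w_3}\,\big(\sd\hat\psi_3^{w_3}\big)\;,
\end{equation}
where $c^{(ab)}$ is the matrix \eqref{eq:c}, with its projector, at momentum $\bm k_a+\bm k_b$. For the Gauss-law action, $\psi_3=V/(k_1+k_2+k_3)$, where $V$ is the third variation of $\half|B|^2$. The correlators through $\psi_6$ are given explicitly in \cite{HMM}, so $\sD_5^{\rm G}$ and $\sD_6^{\rm G}$ follow by substitution.

The radial-gauge tails are much simpler than the full couplings. Let $\bm\theta_I$ be the part of $\bm\theta\equiv A_\infty^\parallel$ that is multilinear in the legs $I$. Integrating the field equation $\partial_u^2A=\nabla(\half|B|^2)$ twice gives
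\begin{equation}
\label{eq:theta}
\bm\theta=A^\parallel-\int_0^\infty du\;u\;\Pi^\parallel\,\nabla\big(\half|B|^2\big)\Big|_{A(u)}\;,\qquad\text{for example}\quad
\bm\theta_{12}=-\bm t_{12}\,\frac{k_1-k_2}{k_{12}}\;.
\end{equation}
On transverse data $A_\infty^\parallel=O(A^2)$ and $A_\infty^\perp=O(A^4)$. By \eqref{eq:sigma},
\begin{equation}
\sD_n^{(0)}=\psi_n+\frac1\e\sum_{\{I,I^c\}}\bm\theta_I\cdot\bm\theta_{I^c}+O(\e^{-2})\;,\qquad n\leq7\;.
\end{equation}
For $n=4$ this is the power law of \cite{A1}. At eight and nine points one must add the kernel of $\frac23|A_\infty^\perp|^2/\e$, which is the first effect of the bending of $\cF$.

For the $\e^{-2}$ term, note that \eqref{eq:theta} contains $-\Pi^\parallel V(A^\parallel,a,\cdot\,)/k^2$ for each transverse mode $a$ of momentum $k$. To lowest order, the integrand in \eqref{eq:Delta12} is therefore the sum over these modes of $e^{-ku}\,V(\bm\theta,a,\bm\theta)/k^2$. Since $j\leq2$ at five points, the complete power-law part is
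\begin{equation}
\label{eq:fivetail}
\sD_5^{(0)}=\psi_5+\frac1\e\sum_{(ab)(cde)}\bm\theta_{ab}\cdot\bm\theta_{cde}
+\frac2{\e^2}\sum_{(ab)c(de)}\frac{V(\bm\theta_{ab},\bm\e_c,\bm\theta_{de})}{k_c^3}\;.
\end{equation}
The last term can be confirmed directly. It can only come from diagrams with two longitudinal lines, each contributing the second term of $\cG_0^{\rm UV}=\min(u,u')-uu'/\e$. The outer vertices then give $-\bm\theta_{ab}$ and $-\bm\theta_{de}$, and the middle one gives $\int_0^\infty du\,u^2e^{-k_cu}=2/k_c^3$.

\section{The double-trace coupling at one loop}
\label{sec:loop}

At tree level $\sD_2^{\rm G}-\psi_2=k(\coth k\e-1)$ is exponentially small. We now compute this difference at order $g^2$ for $k\e\gg1$, for a unit transverse polarization. The derivation is at the usual level of renormalized perturbation theory, and uses two standard facts.

First, the Yang--Mills path integral on a flat slab, with $A_z$ integrated over, is finite at one loop after coupling renormalization \cite{LNWW}. Second, the trace anomaly \cite{CDJ,Duff} makes the one-loop action of a region of AdS$_4$ differ from its flat counterpart by
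\begin{equation}
\label{eq:anomaly}
bg^2\int dz\,\log z\;\cL\;,\qquad b=\frac{11N}{24\pi^2}\;,
\end{equation}
evaluated on the classical solution. Neither statement involves a field-dependent boundary term, since there is no local, gauge-invariant and parity-even operator of dimension at most three.

\subsection{The anomaly term}

The classical profile is $e^{-ku}$ at distance $u$ from the cutoff on either side, up to exponentially small terms. The contribution of \eqref{eq:anomaly} to $\sD_2^{\rm G}-\psi_2$ is thus
\begin{equation}
\label{eq:anomalytail}
2bg^2k^2\int_0^\e du\,e^{-2ku}\log\frac{\e-u}{\e+u}=-bg^2\Big[\frac1\e+\frac1{2k^2\e^3}+O(\e^{-5})\Big]\;.
\end{equation}

\subsection{The sewn loop}

It remains to compare the flat slab with the flat half-space. In Coulomb gauge the diagrams are the bubble with two cubic vertices and the tadpoles of the quartic and Coulomb vertices.\footnote{The determinants from the gauge fixing and from $A_z$ are ultralocal in $z$. They contain no slab propagator and give no power of $1/\e$.} Every vertex carries an external leg, and so is confined to $u\lesssim1/k$. We insert \eqref{eq:RR} in each loop line. The terms without $c_{RR}$ reproduce the half-space diagrams, up to exponentially small corrections, and cancel in the difference.

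For a line of momentum $p$ we have $c^\perp_{RR}=2p/(e^{2p\e}-1)$. Together with the external profiles, this makes the region $p>k/2$ exponentially small. At most one line of the bubble can have momentum below $k/2$. The power-law terms are therefore those of
\begin{equation}
\label{eq:forward}
-\frac12\int_{p<k/2}\frac{d^3p}{(2\pi)^3}\,\frac{2p}{e^{2p\e}-1}\;\mathrm{tr}\;\sd_3\sd_4\,\psi_4(\bm k,-\bm k,\bm p,-\bm p)\;.
\end{equation}
The trace runs over the colour and transverse polarizations of legs 3 and 4, and the zero-momentum channel drops out because $f^{aac}=0$.

The integral is dominated by $p\sim1/\e$, where $h_p(u)\to u$. Apart from the weight and the projector $\Pi^\perp(\bm p)$, the integrand is smooth in $\bm p$. Odd terms integrate to zero, so corrections to this limit are of relative order $\e^{-2}$. We thus need the tree-level two-point kernel in the homogeneous background $A_i^a=uE_i^a$, at second order in $E$, with the replacement
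\begin{equation}
\label{eq:EE}
E^a_iE^b_j\;\to\;-\delta^{ab}\int\frac{d^3p}{(2\pi)^3}\,\frac{2p\,\Pi^\perp_{ij}}{e^{2p\e}-1}=-\frac{\pi^2}{360\,\e^4}\,\delta^{ab}\delta_{ij}\;.
\end{equation}
Since \eqref{eq:EE} is diagonal, we may take $E$ along one colour direction and one unit vector $\bm n$, and sum afterwards. For a transverse mode $a$ on which $g\,\mathrm{ad}\,E$ has eigenvalue $i\chi$, the Lagrangian \eqref{eq:LG} through order $\chi^2$ is
\begin{equation}
\half|\partial_ua|^2+\half\big|(\bm k+\chi u\,\bm n)\times a\big|^2-\frac{\chi^2}{2k^2}\big|\bm n\cdot(u\,\partial_ua-a)\big|^2\;.
\end{equation}
Let $n_k$ and $n_\e$ be the components of $\bm n$ along the momentum and along a linear polarization. Using $\int_0^\infty du'\,\cG_k(u,u')\,u'e^{-ku'}=u(1+ku)e^{-ku}/(4k^2)$, the three contributions to the kernel are
\begin{subequations}
\begin{align}
\text{contact:}&\quad\chi^2(1-n_\e^2)\int_0^\infty du\,u^2e^{-2ku}=\frac{\chi^2(1-n_\e^2)}{4k^3}\;,\\
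\text{exchange:}&\quad-\chi^2n_k^2\int_0^\infty du\,u^2(1+ku)\,e^{-2ku}=-\frac{5\chi^2n_k^2}{8k^3}\;,\\
\text{Coulomb:}&\quad-\frac{\chi^2n_\e^2}{k^2}\int_0^\infty du\,(1+ku)^2e^{-2ku}=-\frac{5\chi^2n_\e^2}{4k^3}\;.
\end{align}
\end{subequations}
The sum over the three axes is $(\frac12-\frac58-\frac54)\chi^2/k^3=-11\chi^2/(8k^3)$. The sum over colour directions replaces $\chi^2$ by $g^2NE^2$. With \eqref{eq:EE}, the expression \eqref{eq:forward} equals $11\pi^2g^2N/(2880\,k^3\e^4)+O(\e^{-6})$. Adding \eqref{eq:anomalytail}, we obtain at order $g^2$
\begin{equation}
\label{eq:oneloop}
\sD_2^{\rm G}-\psi_2=\frac{11g^2N}{24\pi^2}\bigg[-\frac1\e-\frac1{2k^2\e^3}+\frac{\pi^4}{120\,k^3\e^4}+O(\e^{-5})\bigg]\;.
\end{equation}
The renormalization scale and the scheme-dependent constant of the half-space kernel have cancelled. Exponential relaxation of the gauge-invariant sector is therefore special to tree level. The odd powers in \eqref{eq:oneloop} come from the running of the coupling across the cutoff surface, and the $\e^{-4}$ term is the response of the gluon to the Casimir field of the slab.

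\section{Outlook}
\label{sec:outlook}

\emph{Loops.} Our one-loop result is limited to two points, to the Gauss-law action and to large cutoff. The full $\e$-dependence requires the loop integral over the sewn integrand. In radial gauge, one would like to know how the metric of $\cF$ is renormalized.

\emph{Finite fields.} We have not addressed the convergence of the series in $A$. For finite data, $\sigma$ should lose smoothness where two geodesics of $\cF$ compete, and it would be interesting to find the corresponding behaviour in the Parisi--Wu process.

\emph{Gravitons and other dimensions.} Nodes on the cutoff wall are boundary correlators only because the theory is radially homogeneous. For gravitons, or for gluons outside AdS$_4$, we expect them to be replaced by wavefunction coefficients at finite radius. We have not established such a formula.

\appendix
\section{Appendices}

\subsection{The sewing formula and earlier work}

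\subsubsection{Previous literature}

The dictionary \eqref{eq:dictionary}, the three prescriptions for $A_z$, and the tree-level results with $n\leq4$ are due to \cite{A1,A2}, which build on \cite{OJ,Oh}. Expanding a wavefunction in time orderings, as in the proof of Lemma~2, is old-fashioned perturbation theory; see \cite{ABP} for the half-space. Organizing a boundary-value problem by reflections goes back to \cite{BB}.

Gluing sign-flipped coefficients along a line is the basic operation of the cosmological cutting rules \cite{GJP,MP}. It is used in \cite{HMM,HMM2} to reconstruct half-space gluon wavefunctions. The same combinations occur in the cubic and quartic constants of motion of \cite{CDM}, where the evolution of a state away from the conformal boundary is also studied. Coefficients for Bogoliubov initial states are related to Bunch--Davies ones by sign flips in \cite{GPU}; this is the closest analogue of our links between nodes on the same wall.

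Equation \eqref{eq:forward} has the structure of L\"uscher's relation between finite-size effects and forward scattering \cite{Luscher}. The flat half-space kernel at one loop, which cancels in \eqref{eq:oneloop}, has been studied in \cite{MS,CWRAS}.

\subsubsection{Main contribution}

What we add is (i) the two-wall formula \eqref{eq:sewing} for complete gauge-theory couplings, with gauge-independent transverse nodes and rank-one longitudinal links; (ii) the results of Propositions~2 and~3 for all $n$; and (iii) the one-loop relaxation \eqref{eq:oneloop}. We are not aware of these statements in the literature.

\subsection{The exchange seed}
\label{app:seed}

For one transverse line of frequency $s$ between two exponential profiles, Lemma~2 and \eqref{eq:props} give
\begin{multline}
\int_0^\e\!\!\int_0^\e dz\,dz'\,e^{xz}\,\cG_s^{\rm UV}(z,z')\,e^{yz'}
=\frac{-1}{(x+y)(s-x)(s-y)}+\frac{e^{(x+y)\e}}{(x+y)(s+x)(s+y)}\\
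-\frac{c_{LL}+c_{LR}(e^{x\e}+e^{y\e})+c_{RR}\,e^{(x+y)\e}}{(s^2-x^2)(s^2-y^2)}\;.
\end{multline}
Multiplied by $(s^2-x^2)(s^2-y^2)$, the right-hand side becomes
\begin{equation}
\frac{(s^2+xy)(e^{(x+y)\e}-1)}{x+y}+\frac{s\,\big[e^{x\e}+e^{y\e}-(1+e^{(x+y)\e})\cosh s\e\big]}{\sinh s\e}\;.
\end{equation}
Averaging over $x=\pm a$ and $y=\pm b$, with $\mathrm{ch}_a=\cosh a\e$ and $\mathrm{sh}_a=\sinh a\e$, we find
\begin{equation}
\frac{(s^2-b^2)\,a\,\mathrm{sh}_a\mathrm{ch}_b-(s^2-a^2)\,b\,\mathrm{ch}_a\mathrm{sh}_b}{a^2-b^2}
+\frac{s\,(\mathrm{ch}_a+\mathrm{ch}_b-\mathrm{ch}_s-\mathrm{ch}_a\mathrm{ch}_b\mathrm{ch}_s)}{\mathrm{sh}_s}\;.
\end{equation}
This is the function $X_s(a,b)$ from which the exchange seed of \cite{A1} is built.

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~Maldacena, arXiv:hep-th/9711200.
\bibitem{Witten} E.~Witten, arXiv:hep-th/9802150.
\bibitem{HP} I.~Heemskerk and J.~Polchinski, arXiv:1010.1264.
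\bibitem{FLR} T.~Faulkner, H.~Liu and M.~Rangamani, arXiv:1010.4036.
\bibitem{AK} S.~Albayrak and S.~Kharel, arXiv:1810.12459.
\bibitem{ACK} S.~Albayrak, C.~Chowdhury and S.~Kharel, arXiv:1904.10043.
\bibitem{HMM} S.~He, J.~Mei and Y.~Mo, ``From cosmological cuts to Yang--Mills wavefunctions in de Sitter space,'' arXiv:2606.25878.
\bibitem{HMM2} S.~He, J.~Mei and Y.~Mo, ``All-plus Yang--Mills and gravity wavefunctions in de Sitter space,'' arXiv:2610.34261.
\bibitem{PW} G.~Parisi and Y.-S.~Wu, Sci.\ Sin.\ \textbf{24} (1981) 483.
\bibitem{MMP} D.~S.~Mansi, A.~Mauri and A.~C.~Petkou, arXiv:0912.2105.
\bibitem{OJ} J.-H.~Oh and D.~P.~Jatkar, arXiv:1209.2242.
\bibitem{Oh} J.-H.~Oh, arXiv:2110.05013.
\bibitem{A1} S.~Albayrak, ``Holographic Wilsonian RG of Yang--Mills theory in AdS,'' arXiv:2611.16074.
\bibitem{A2} S.~Albayrak, ``Stochastic gauge fixing from the holographic renormalization group,'' arXiv:2611.19083.
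\bibitem{Zwanziger} D.~Zwanziger, Nucl.\ Phys.\ B \textbf{192} (1981) 259.
\bibitem{BZ} L.~Baulieu and D.~Zwanziger, arXiv:hep-th/9909006.
\bibitem{GJP} H.~Goodhew, S.~Jazayeri and E.~Pajer, arXiv:2009.02898.
\bibitem{MP} S.~Melville and E.~Pajer, arXiv:2103.09832.
\bibitem{MPim} J.~Maldacena and G.~L.~Pimentel, arXiv:1104.2846.
\bibitem{Raju} S.~Raju, arXiv:1201.6449.
\bibitem{Varadhan} S.~R.~S.~Varadhan, Commun.\ Pure Appl.\ Math.\ \textbf{20} (1967) 431.
\bibitem{Katzenberger} G.~S.~Katzenberger, Ann.\ Probab.\ \textbf{19} (1991) 1587.
\bibitem{Manton} N.~S.~Manton, Phys.\ Lett.\ B \textbf{110} (1982) 54.
\bibitem{NS} D.~Nickel and D.~T.~Son, arXiv:1009.3094.
\bibitem{LNWW} M.~L\"uscher, R.~Narayanan, P.~Weisz and U.~Wolff, arXiv:hep-lat/9207009.
\bibitem{CDJ} J.~C.~Collins, A.~Duncan and S.~D.~Joglekar, Phys.\ Rev.\ D \textbf{16} (1977) 438.
\bibitem{Duff} M.~J.~Duff, arXiv:hep-th/9308075.
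\bibitem{ABP} N.~Arkani-Hamed, P.~Benincasa and A.~Postnikov, arXiv:1709.02813.
\bibitem{BB} R.~Balian and C.~Bloch, Ann.\ Phys.\ \textbf{60} (1970) 401.
\bibitem{CDM} S.~C\'espedes, A.-C.~Davis and S.~Melville, ``On the time evolution of cosmological correlators,'' arXiv:2009.07874.
\bibitem{GPU} D.~Ghosh, E.~Pajer and F.~Ullah, ``Cosmological cutting rules for Bogoliubov initial states,'' arXiv:2407.06258.
\bibitem{Luscher} M.~L\"uscher, Commun.\ Math.\ Phys.\ \textbf{104} (1986) 177.
\bibitem{MS} P.~Mansfield and M.~Sampaio, arXiv:hep-th/9807163.
\bibitem{CWRAS} D.~Campagnari, A.~Weber, H.~Reinhardt, F.~Astorga and W.~Schleifenbaum, arXiv:0910.4548.
\end{thebibliography}
\end{document}
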